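\documentclass[11pt,a4paper,twoside]{article}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,amsfonts,mathrsfs}
\usepackage{a4wide}
\usepackage[T1]{fontenc}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\av}[1]{\lVert#1\rVert_{\mathrm{av}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\Cont}{\mathscr{C}}
\newcommand{\cone}{\mathrm{C}}
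\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Lin}{\mathrm{L}}
\newcommand{\Komp}{\mathrm{K}}
\newcommand{\KTh}{\mathrm{K}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\KKban}{\mathrm{KK}^{\mathrm{ban}}}
\newcommand{\kkban}{\mathrm{kk}^{\mathrm{ban}}}
\newcommand{\SW}{\Sigma\mathrm{Ho}}
\newcommand{\BanAlg}{\mathbf{BanAlg}}
\newcommand{\id}{\mathrm{Id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{$kk$-Theory for Banach Algebras:\\ Split-Exactness and the Non-Existence of a Product in $\KKban$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show that Paravicini's bivariant K-theory $\kkban$ is the universal split-exact and Morita invariant functor on Banach algebras; half-exactness can be dropped from its universal property. It follows that every morphism of $\kkban$ is a finite product of classes from Lafforgue's theory $\KKban$. One factor does not suffice: we prove that $\KKban$ admits no Kasparov product, even for separable unital algebras, and that the natural transformation from $\KKban$ to $\kkban$ is neither injective nor surjective.

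\medskip

\noindent AMS 2020 {\it Mathematics subject classification:} Primary 19K35; Secondary 46M18, 46H25, 46L80
\end{abstract}

\noindent Lafforgue's theory $\KKban$ \cite{Laf02a} is defined by Fredholm modules and acts on $\KTh$-theory, but it comes without a Kasparov product. The surveys \cite{Laf02b, GJV19} record this absence; we know of no earlier proof that a product cannot exist. To have a place in which Lafforgue's classes can be multiplied, Paravicini \cite{Par14} constructed a triangulated category $\kkban$. He proved that it is universal for functors that are homotopy invariant, Morita invariant and half-exact for semi-split extensions, and that it receives a natural transformation from $\KKban$.

For separable C$^*$-algebras much more is true. The universal theory coincides with the theory defined by cycles, and by Higson's theorem \cite{Hig87} it is already universal for \emph{split-exact} stable functors. In this article we decide both statements for Banach algebras.

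The second one holds. A functor with values in an additive category extends to an additive functor on $\kkban$ if and only if it is split-exact and Morita invariant (Theorem~\ref{Thm:Universal}). This improves Theorem~6.14 of \cite{Par14}; for instance, it covers $\KTh_0(\cdot)\otimes\Z/2$, which is not half-exact. As a consequence, every morphism of $\kkban$ is a finite product of $\KKban$-classes (Corollary~\ref{Cor:Generation}).

The first one fails. We construct separable unital Banach algebras $\fA$ and $\fB$, idempotents $e_n\in\fA$, and classes $x\in\KKban(\fA,\fB)$ and $y\in\KKban(\fB,\C)$ such that
\[
y_*x_*[e_n]=1\quad\text{for all }n,
\]
whereas every $z\in\KKban(\fA,\C)$ satisfies $z_*[e_n]=0$ for almost all $n$. So $x$ and $y$ have no product (Theorem~\ref{Thm:NoProduct}). Moreover, the map from $\KKban$ to $\kkban$ can have uncountable kernel and it can have uncountable cokernel (Theorem~\ref{Thm:Comparison}).

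The work closest to the first half of the article is that of Grensing. He proves Bott periodicity for split-exact functors on locally convex algebras \cite{Gre11} and constructs a universal split-exact theory by homotopy theoretic methods \cite{Gre13}. Split-exact algebraic theories are studied in \cite{Bur25}, while the bornological theories of \cite{CMR07, DM26} have excision among their axioms. We follow the mapping cone argument of Cuntz and Skandalis \cite{CS86}. In place of Stinespring's theorem we use the free product with an idempotent, {\it cf.}~\cite{Zek89, CQ95}, which turns out to dilate every semi-split extension up to Morita equivalence.

The second half goes back to the use of property~(T) by Wassermann \cite{Was91} and by Manuilov and Thomsen \cite{MT05} to obtain non-invertible extensions of C$^*$-algebras. Their spectral gaps are not available on arbitrary Banach spaces. We use instead that a matrix coefficient of a commutative C$^*$-algebra is a measure, whatever space the algebra acts on. To these measures we apply the argument of Burger and Shalom \cite{Bur91, Sha99} for the relative property~(T) of $\mathrm{SL}_2(\Z)\ltimes\Z^2$. We do so twice, with a Fourier transform in between.

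\section*{Notation}

We use the conventions of \cite{Par14}, and numbers refer to the arXiv version of that article. Thus $\BanAlg$ is the category of Banach algebras and bounded homomorphisms, $\otimes$ is the completed projective tensor product, and $\widetilde A$ is the unitisation of $A$. Products of subspaces, such as $A^k$, are closed linear spans. We write $\cone A=\Cont_0([0,1[,A)$ and $\Sigma A=\Cont_0(]0,1[,A)$. The mapping cone of $\varphi\colon A\to B$ is
\[
\cone_\varphi=\{(a,c)\in A\oplus\cone B:\ c(0)=\varphi(a)\}.
\]
A surjective homomorphism $\pi$ is \emph{semi-split} if it has a bounded linear section, and \emph{split} if the section can be chosen multiplicative. The map $a\mapsto(a,0)$ from its kernel to $\cone_\pi$ is called $\kappa_\pi$.

A \emph{linking algebra} is a Banach algebra of matrices $L=\left(\begin{smallmatrix}A&E^>\\E^<&B\end{smallmatrix}\right)$ with $A^k\subseteq E^>E^<$ and $B^k\subseteq E^<E^>$ for some $k$. A functor $\mF$ from $\BanAlg$ to an additive category is \emph{Morita invariant} if it inverts $B\to L$ for every linking algebra. It is \emph{split-exact} if it turns split extensions into direct sum decompositions. We call $\mF$ \emph{admissible} if it has both properties. Admissible functors are homotopy invariant \cite[Proposition~2.14]{Par14}.

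A \emph{quasi-homomorphism} $\varphi_0,\varphi_1\colon A\rightrightarrows D\vartriangleright B$ is a pair of homomorphisms whose difference has values in the closed ideal $B$. For split-exact $\mF$ it induces a morphism $\mF(\varphi_0,\varphi_1)\colon\mF(A)\to\mF(B)$, naturally in all data including $\mF$; see \cite[Section~2.2]{Par14}.

The triangulated category $\SW$ has objects $(A,m)$, $m\in\Z$, and morphism groups $\varinjlim_k[\Sigma^{m+k}A,\Sigma^{n+k}B]$. Its distinguished triangles come from mapping cones. The category $\kkban$ is the Verdier localisation of $\SW$ at the maps $\kappa_\pi$, for semi-split $\pi$, and at the inclusions $B\to L$ into linking algebras. The canonical functor $\BanAlg\to\kkban$ is admissible and sends semi-split extensions to distinguished triangles. We have $\kkban(\C,B)\cong\KTh_0(B)$, and every object is isomorphic to a Banach algebra \cite[Section~6]{Par14}. When stating the universal property we take the Banach algebras as the objects.

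A cycle for $\KKban(A,B)$ consists of a graded Banach $B$-pair $E=(E^<,E^>)$, an even action $\pi$ of $A$, and an odd operator $T$, such that $[\pi(a),T]$ and $\pi(a)(T^2-1)$ are compact for all $a$ in some power $A^k$. Here \emph{compact} means approximable in norm by sums of operators $|e^>\rangle\langle e^<|$. There is an additive natural transformation $\KKban\to\kkban$ which extends the canonical functor on homomorphisms and on Morita cycles \cite[Section~3.1]{Par14}.

For unital $A$ and $B$ these are the cycles of \cite{Laf02a}, up to an equivalent norm and a summand on which $B$ acts as zero. Theorems~\ref{Thm:NoProduct} and~\ref{Thm:Comparison} hold with either convention. We identify an idempotent $e\in A$ with a homomorphism $\C\to A$. The class $z_*[e]=e^*z\in\KKban(\C,B)\cong\KTh_0(B)$ is obtained by compressing a cycle for $z$ with $\pi(e)$. For $B=\C$ it is the Fredholm index of the compression; see \cite[Sections~1.1 and~1.3]{Laf02b}.

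\section{Full corners}

\begin{definition}
Let $L$ be a Banach algebra and let $e$ be an idempotent in some Banach algebra containing $L$ as a closed ideal. We say that $e$ is \emph{full} in $L$, and that $eLe$ is a \emph{full corner}, if $L^k\subseteq LeL$ for some $k$.
\end{definition}

For this it is enough that some power of $(1-e)L(1-e)$ lies in $LeL$, as one sees by inserting $e+(1-e)$ between the factors of a long product. So the two diagonal corners of a linking algebra are full. The idempotent $1$ is always full, and fullness passes from $L$ to $\Sigma L$ and to $L\otimes A$.

Fullness also passes to extensions. Let $J$ be a closed ideal of $L$ with $eJ+Je\subseteq J$, and let $e$ be full in $L/J$ and in $J$, with exponents $k$ and $l$. Then $L^k\subseteq\overline{LeL+J}$, and hence $L^{kl}\subseteq\overline{LeL+J^l}=LeL$.

\begin{lemma}[{\it cf.}~Lemma~1.22 of \cite{Par14}]\label{Lem:Corner}
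Admissible functors invert the inclusions of full corners.
\end{lemma}
\begin{proof}
If $e$ is full in $L$, then
\begin{equation}\label{Eq:Lhat}
\widehat L=\begin{pmatrix}eLe&eL\\Le&L\end{pmatrix}
\end{equation}
is a linking algebra, so both its corner inclusions are inverted. A rotation in $\Mat_2(eLe)$ connects the upper corner inclusion with the composition $eLe\to L\to\widehat L$.
\end{proof}

In particular, if $\mF$ is admissible, then so are $\mF\circ\Sigma$ and $\mF(\cdot\otimes A)$.

\begin{lemma}\label{Lem:MoritaCone}
Let $\iota\colon eLe\to L$ be the inclusion of a full corner. Then $\cone_\iota$ embeds as a full corner into a Banach algebra by a null-homotopic homomorphism.
\end{lemma}
\begin{proof}
Write $N=\cone_\iota=\{c\in\cone L: c(0)\in eLe\}$ and put $N'=\{c\in\cone\Mat_2(L): c(0)\in\widehat L\}$. The upper left corner of $N'$ is $N$. It is full, because $N'$ is an extension with ideal $\Sigma\Mat_2(L)$ and quotient $\widehat L$. A rotation in $\Mat_2(N)\subseteq N'$ moves $N$ into the lower right corner of $N'$, which is the contractible algebra $\cone L$.
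\end{proof}

The next statement is Theorem~1.27 of \cite{Par14}. In view of Remark~\ref{Rem:MoritaAction} we give a proof that does not involve $\KKban$.

\begin{lemma}\label{Lem:KAdmissible}
The functor $\KTh_0$ is admissible.
\end{lemma}
\begin{proof}
Let $e$ be full in $L$. Nilpotent algebras have trivial $\KTh$-theory, so every class in $\KTh_1(L)$ comes from $LeL$. It is therefore represented by an invertible matrix $1+ab$, where $a$ and $b$ are rectangular matrices over $Le$ and $eL$. Elementary operations transform $\left(\begin{smallmatrix}1&a\\-b&1\end{smallmatrix}\right)$ into $(1+ab)\oplus1$ and also into $1\oplus(1+ba)$. Hence $\KTh_1(eLe)\to\KTh_1(L)$ is onto.

Apply this to $\cone_\iota$ and $\Sigma\cone_\iota$, in which $e$ is full with contractible corner. We obtain $\KTh_*(\cone_\iota)=0$, so $\KTh_*(\iota)$ is invertible.
\end{proof}

\section{Bott periodicity and extensions for split-exact functors}

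In this section, $\mF\colon\BanAlg\to\mC$ is an admissible functor.

\subsection{Bott periodicity}

For $s,t\in[0,1]$ put
\[
p_s=\begin{pmatrix}1-s&\sqrt{s(1-s)}\\\sqrt{s(1-s)}&s\end{pmatrix},\qquad w_t=\begin{pmatrix}e^{2\pi it}&0\\0&1\end{pmatrix}.
\]
The projections $w_tp_sw_t^{-1}$ and $p_s$ agree on the boundary of the square, and their difference class is a Bott generator of $\KTh_0(\Sigma^2\C)$. The quasi-homomorphism
\begin{equation}\label{Eq:Bott}
a\mapsto(w_tp_sw_t^{-1}\otimes a,\ p_s\otimes a),\qquad A\rightrightarrows\Mat_2(A)[0,1]^2\vartriangleright\Mat_2(\Sigma^2A),
\end{equation}
defines a natural morphism $\beta_A=\beta^{\mF}_A\colon\mF(A)\to\mF(\Sigma^2A)$.

\begin{theorem}\label{Thm:Bott}
The morphism $\beta_A$ is invertible for every Banach algebra $A$.
\end{theorem}
\begin{proof}
We need a Dirac element that works with coefficients in any Banach algebra, so we build it from summable matrices. Let $\mL(A)$ be the Banach algebra of matrices over $A$, indexed by $\Z^3\times\{1,2\}$, for which
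\[
\max\Big(\sup_i\sum_j\norm{a_{ij}},\ \sup_j\sum_i\norm{a_{ij}}\Big)<\infty.
\]
The closure $\mK(A)$ of the finite matrices is an ideal in $\mL(\widetilde A)$ and has $A$ as a full corner.

Choose a smooth map $\T^3\to\mathrm{SU}(2)$ of degree one. Convolution with its Fourier coefficients is an invertible element $u\in\mL(\C)$. For $f\in\Cont(S^2,A)$ let $m(f)$ be the diagonal matrix with entry $f(\nu/\abs{\nu})$ at $\nu\in\Z^3$; at $\nu=0$ we evaluate $f$ at a fixed base point. By uniform continuity of $f$, the commutator of $m(f)$ with a translation lies in $\mK(A)$. Hence so does $[u,m(f)]$. We identify $]0,1[^2$ with a punctured sphere. Then the quasi-homomorphism $(um(\cdot)u^{-1},m)$ gives
\[
\delta_A=\delta^{\mF}_A\colon\mF(\Sigma^2A)\to\mF(\mK(A))\cong\mF(A).
\]

First let $\mF=\KTh_0$ and $A=\C$. By Schur's test, $\mL(\C)$ acts on $\ell^2(\Z^3)\otimes\C^2$, and $\mK(\C)$ acts by compact operators. Let $p(\xi)=\frac12(1+\sum_j\xi_j\sigma_j)$ be the Bott projection on $S^2$, where the $\sigma_j$ are the Pauli matrices. Up to finite rank, $m(p)$ is the positive spectral projection of the Dirac operator of $\T^3$ with coefficients in $\C^2$. So $\delta_\C([p]-[1])$ is, up to sign, the index of the Toeplitz operator with symbol $u$. By the index theorem for Toeplitz operators \cite{BD82}, this index is $\pm\deg u$. Thus $\delta_\C\beta_\C=\epsilon$ for a sign $\epsilon$.

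For general $\mF$ and $A$ consider the admissible functor $\mG(X)=\mC(\mF(A),\mF(X\otimes A))$. There is a natural transformation $\KTh_0\to\mG$ with $[1]\mapsto\id\in\mG(\C)$. For unital $X$ it sends an idempotent $e\in\Mat_n(X)$ to $\mG(e)(\id)\in\mG(\Mat_n(X))\cong\mG(X)$, and it extends to all $X$ by split-exactness. Natural transformations commute with $\beta$ and $\delta$, so $\delta^{\mG}_\C\beta^{\mG}_\C(\id)=\epsilon\,\id$. The canonical homomorphisms $\Sigma^2\C\otimes A\to\Sigma^2A$, $\mL(\C)\otimes A\to\mL(A)$ etc.\ intertwine our quasi-homomorphisms. They identify the left-hand side with $\delta_A\beta_A$. Hence $\delta_A\beta_A=\epsilon$.

We finish with Atiyah's rotation trick \cite{Ati68}. As $\beta$ is a natural transformation from $\mF$ to $\mF'=\mF\circ\Sigma^2$, we have
\[
\beta^{\mF}_A\,\delta^{\mF}_A=\delta^{\mF'}_A\,\beta^{\mF}_{\Sigma^2A}.
\]
The morphisms $\beta^{\mF}_{\Sigma^2A}$ and $\beta^{\mF'}_A$ differ by the flip of $\R^2\times\R^2$. The flip lies in the connected group $\mathrm{SO}(4)$, so they are equal. Hence $\beta_A\delta_A=\epsilon$.
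\end{proof}

\subsection{Dilating semi-split extensions}

Let $A$ be a Banach algebra and $r\geq1$. Consider all words in which the letters $P$ and $A$ alternate, the empty word included. To a word with $n$ letters $A$ attach the space $A^{\otimes n}$, with its norm multiplied by $r^n$. Let $\mM_rA$ be the $\ell^1$-sum of these spaces. It is a unital Banach algebra under concatenation, where $P^2=P$ and adjacent elements of $A$ are multiplied. This construction is functorial for contractive homomorphisms.

The words $Pa_1P\cdots Pa_nP$, $n\geq1$, span a copy of the tensor algebra $T_rA$ of \cite[Section~5.2]{Par14}. Every linear map of norm at most $r$ from $A$ to a Banach algebra extends to a homomorphism on $T_rA$. As usual, $J_rA$ is the kernel of $T_rA\to A$.

Let $\mI\subseteq\mM_rA$ be the closed ideal generated by the commutators $[P,a]$. It is annihilated by the homomorphism $\mM_rA\to\widetilde A$ with $P\mapsto1$, so $P\mI P\subseteq J_rA$. It is also contained in the closed ideal generated by $P$, so $\mI^3\subseteq\mI P\mI$. Thus $P$ is full in $\mI$.

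Put $W_t=1-P+e^{2\pi it}P$. The quasi-homomorphism $a\mapsto(W_taW_t^{-1},a)$, from $A$ to $(\mM_rA)[0,1]\vartriangleright\Sigma\mI$, and Lemma~\ref{Lem:Corner} give a morphism
\[
\partial_A\colon\ \mF(A)\longrightarrow\mF(\Sigma\mI)\cong\mF(\Sigma P\mI P)\longrightarrow\mF(\Sigma J_rA),
\]
which is natural for contractive homomorphisms.

\begin{lemma}\label{Lem:BoundaryIsBott}
Let $\Lambda\colon J_rA\to\Sigma A$ be induced by the linear map $A\to\cone A$, $a\mapsto(1-s)a$. Then $\mF(\Sigma\Lambda)\circ\partial_A=\beta_A$.
\end{lemma}
\begin{proof}
There is a homomorphism $\mM_rA\to(\Mat_2(\C)\otimes\widetilde A)[0,1]$ with $P\mapsto p_0$ and $a\mapsto p_s\otimes a$. It maps $\mI$ into $\Mat_2(\Sigma A)$. On $P\mI P$ it is $\Lambda$ followed by the corner inclusion. Finally, it carries the quasi-homomorphism above to \eqref{Eq:Bott}.
\end{proof}

\begin{proposition}\label{Prop:LeftInverse}
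If $\pi\colon D\to A$ is a semi-split surjection, then $\mF(\kappa_\pi)$ has a left inverse.
\end{proposition}
\begin{proof}
Let $N$ be the kernel and $\sigma$ a bounded linear section. The map $\cone D\to\cone_\pi$, $c\mapsto(c(0),\pi\circ c)$, has kernel $\Sigma N$ and the linear section
\[
\sigma'(d,c)(s)=(1-s)\big(d-\sigma(c(0))\big)+\sigma(c(s)).
\]
For $r\geq\max(1,\norm{\sigma'})$ this section induces a homomorphism $\gamma\colon J_r\cone_\pi\to\Sigma N$. Since $\sigma'(\kappa_\pi(a))=(1-s)a$, we have $\gamma\circ J_r\kappa_\pi=\Lambda$. Therefore
\[
\mF(\Sigma\gamma)\circ\partial_{\cone_\pi}\circ\mF(\kappa_\pi)=\mF(\Sigma\Lambda)\circ\partial_N=\beta_N,
\]
and $\beta_N$ is invertible.
\end{proof}

\section{The universal property of $\kkban$}

\subsection{A smaller set of relations}

\begin{definition}
A Banach algebra $N$ is called \emph{elementary} if
\begin{enumerate}
\item[(a)] it is the kernel of a split surjection $N'\to N''$ between contractible algebras, or
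\item[(b)] it is a full corner of an algebra $N'$ and the inclusion is null-homotopic.
\end{enumerate}
Let $\mN$ be the triangulated subcategory of $\SW$ generated by the elementary algebras.
\end{definition}

Suspensions of elementary algebras are elementary, and admissible functors vanish on elementary algebras.

\begin{lemma}\label{Lem:ConeOfKappa}
Let $\pi\colon D\to A$ be a semi-split surjection. Then the mapping cone of $\kappa_\pi$ is the kernel of a semi-split surjection between contractible algebras. This surjection is split if $\pi$ is.
\end{lemma}
\begin{proof}
The cone consists of those $c\in\cone(\cone_\pi)$ for which $c(0)$ lies in the image of $\kappa_\pi$. So it is the kernel of the composition $\cone(\cone_\pi)\to\cone_\pi\to\cone A$. If $\sigma$ is a section of $\pi$, then a section of this composition sends $c\in\cone A$ to the path
\[
s\mapsto\big(\sigma(c(s)),\ t\mapsto c(s+(1-s)t)\big).
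\]
It is multiplicative if $\sigma$ is.
\end{proof}

\begin{proposition}\label{Prop:Quotient}
The Verdier quotient $\SW/\mN$ is $\kkban$.
\end{proposition}
\begin{proof}
Elementary algebras vanish in $\kkban$. So it remains to show that the maps which are inverted in the definition of $\kkban$ are already invertible in $\SW/\mN$.

For the inclusions into linking algebras this is Lemma~\ref{Lem:MoritaCone}, and for $\kappa_\pi$ with $\pi$ split it is Lemma~\ref{Lem:ConeOfKappa}. Thus a split extension gives a distinguished triangle in $\SW/\mN$, and this triangle splits. Hence the functor $\BanAlg\to\SW/\mN$ is admissible.

Now let $\pi$ be semi-split and let $N$ be the cone of $\kappa_\pi$. Then $N$ is the kernel of a semi-split surjection $\pi'$ between contractible algebras. The cone triangle of $\pi'$ shows that $\cone_{\pi'}\cong0$. By Proposition~\ref{Prop:LeftInverse}, $N$ is a retract of $\cone_{\pi'}$ in $\SW/\mN$. So $N\cong0$ there, and $\kappa_\pi$ is invertible.
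\end{proof}

\subsection{Factorising split-exact functors}

Let $\mF\colon\BanAlg\to\mC$ be admissible. Define $\widehat\mF(A,m)$ as the colimit of the objects $\mF(\Sigma^{m+k}A)$, for large even $k$, along the isomorphisms $\beta$. As $\beta$ is natural, this is a functor $\widehat\mF\colon\SW\to\mC$ extending $\mF$. It has no exactness property, so its vanishing on the elementary algebras does not yet give a factorisation.

Call an object $N$ of $\SW$ \emph{harmless} if $\widehat\mF(f)$ is invertible for every $j\in\Z$ and every distinguished triangle
\[
\Sigma^{j+1}N\longrightarrow X\stackrel{f}{\longrightarrow}Y\longrightarrow\Sigma^jN.
\]

\begin{lemma}\label{Lem:Harmless}
Every object of $\mN$ is harmless.
\end{lemma}
\begin{proof}
The class of harmless objects is closed under isomorphisms and shifts. Let $N_1\to N\to N_2$ be part of a distinguished triangle in which $N_1$ and $N_2$ are harmless, and let $f$ be the fibre of a morphism $Y\to\Sigma^jN$. Let $Y'\to Y$ be the fibre of the composition $Y\to\Sigma^jN_2$. By the octahedron axiom, $f$ factors as $X\to Y'\to Y$, where $X\to Y'$ is the fibre of a morphism $Y'\to\Sigma^jN_1$. So $N$ is harmless. It therefore suffices to treat elementary algebras.

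After an even shift, a morphism $Y\to\Sigma^jN$ is represented by a homomorphism into a suspension of $N$, and its fibre by the mapping cone. So we have to prove the following: if $N$ is elementary and $g\colon A\to N$ is a homomorphism, then $\mF(\cone_g)\to\mF(A)$ is invertible.

Let $g'\colon A\to N'$ be $g$ followed by the inclusion. In both cases $g'$ is null-homotopic and $\mF(\Sigma N')=0$. A null-homotopy splits the extension $\Sigma N'\rightarrowtail\cone_{g'}\twoheadrightarrow A$, so $\mF(\cone_{g'})\to\mF(A)$ is invertible. It remains to see that $\mF$ inverts $\cone_g\to\cone_{g'}$. In case~(a), $\cone_g$ is the kernel of the split surjection from $\cone_{g'}$ onto the contractible algebra $\Sigma N''$. In case~(b), write $N=eN'e$. Then $\cone_g$ is the corner of $\cone_{g'}$ given by $(1,e)$. This idempotent is full in $\Sigma N'$ and in $A$, hence in $\cone_{g'}$, and Lemma~\ref{Lem:Corner} applies.
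\end{proof}

\begin{theorem}[Universal property of $\kkban$]\label{Thm:Universal}
Let $\mF$ be a functor from $\BanAlg$ to an additive category. Then $\mF$ extends to an additive functor on $\kkban$ if and only if it is split-exact and Morita invariant. The extension is unique.
\end{theorem}
\begin{proof}
The conditions are necessary because $\kkban$ is admissible. If they hold, then $\widehat\mF$ inverts all morphisms with cone in $\mN$, by Lemma~\ref{Lem:Harmless}. The Verdier quotient is universal for all functors with this property, exact or not \cite[Proposition~2.1.24]{Nee01}. So Proposition~\ref{Prop:Quotient} gives an extension of $\mF$ to $\kkban$. It preserves finite products and is therefore additive.

For uniqueness we argue as in \cite[Theorem~6.14]{Par14}. Two additive extensions agree on homomorphisms, on their inverses, and on quasi-homomorphisms. We show that these generate $\kkban$. Let $x\in\kkban(A,B)$. For some even $k$ we can write $\Sigma^kx=\varphi_2^{-1}\varphi_1$ with homomorphisms $\varphi_1$ and $\varphi_2$. Let $b$ be the $(k/2)$-fold iterate of $\beta$ and put $x'=b_B^{-1}\varphi_2^{-1}\varphi_1b_A$. This is a product of the generators just named, and $b$ is natural with respect to each of them. Hence $\Sigma^kx'=b_Bx'b_A^{-1}=\Sigma^kx$, and so $x=x'$.
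\end{proof}

A quasi-homomorphism $\varphi_0,\varphi_1\colon A\rightrightarrows D\vartriangleright B$, with $D$ unital, defines a $\KKban$-cycle as follows. Multiplication makes $E=(B,D)$ a $B$-pair on which $D$ acts, and $b\in B$ acts as the rank-one operator $|1\rangle\langle b|$. So
\begin{equation}\label{Eq:QuasiCycle}
\Big(E\oplus E,\ \varphi_0\oplus\varphi_1,\ \big(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\big)\Big)
\end{equation}
is a cycle. By definition, its image in $\kkban$ is $\kkban(\varphi_0,\varphi_1)$ followed by
\[
B\longrightarrow\Komp(E)\longrightarrow\begin{pmatrix}\Komp(E)&D\\B&B\end{pmatrix}\stackrel{\cong}{\longleftarrow}B.
\]
The two maps from $B$ into the matrix algebra factor through the two corners of $\Mat_2(B)$ and are thus homotopic. So the image of \eqref{Eq:QuasiCycle} is $\kkban(\varphi_0,\varphi_1)$.

\begin{corollary}\label{Cor:Generation}
Every morphism of $\kkban$ is a finite product of classes of quasi-homomorphisms and of Morita cycles. In particular, it is a finite product of images of $\KKban$-classes.
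\end{corollary}
\begin{proof}
These products form a subcategory $\mG$ which contains the homomorphisms and the inverses of the inclusions into linking algebras. It contains $-\id$, the class of the quasi-homomorphism $(0,\id)$. It is closed under direct sums, because $x\oplus y=(x\oplus\id)(\id\oplus y)$. Composing with $A\to A\oplus A$ and $B\oplus B\to\Mat_2(B)\cong B$ shows that it is closed under sums.

The projection of a split extension onto its ideal is given by a quasi-homomorphism. So $\BanAlg\to\mG$ is admissible and extends to $\kkban$. By uniqueness, the composition $\kkban\to\mG\subseteq\kkban$ is the identity.
\end{proof}

\section{A Banach algebra with few Fredholm modules}

\subsection{The algebra $\fA$}

Let $\T^2=\R^2/\Z^2$ and $G=\mathrm{SL}_2(\Z)$. Let $X_n\subseteq\T^2$ be the group of points annihilated by the $n$-th prime, and put $k_n=\abs{X_n}$. Note that $X_n\cap X_m=\{0\}$ for $n\neq m$. Let $\Omega$ be the \emph{disjoint} union of the $X_n$, let $H_n=\ell^2(X_n)$ and $H=\ell^2(\Omega)$. Let $I\subseteq\Lin(H)$ be the $c_0$-sum of the algebras $\Lin(H_n)$. We denote the matrix units of $\Lin(H_n)$ by $e_{xx'}$, and $e_n$ stands for $e_{00}\in\Lin(H_n)$.

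The group $G$ acts on $H$ by the unitaries $U_g\delta_x=\delta_{gx}$. Let $\Phi=\bigoplus\Phi_n$ be the Fourier transform. The unitary $\Phi_n$ conjugates the multiplications by the characters of $X_n$ into the translations of $X_n$.

Let $\mP$ be the Boolean algebra of subsets of $\T^2$ generated by the images of the convex hulls of finite subsets of $\Q^2$. It is countable, and it is invariant under $G$ and under rational translations. We regard functions on $\T^2$ as functions on $\Omega$. Let $\mD\subseteq\ell^\infty(\Omega)$ be the C$^*$-algebra generated by $c_0(\Omega)$ and the indicator functions $1_W$, $W\in\mP$. It is $G$-invariant and contains the two coordinate characters $\chi_1,\chi_2$ of $\T^2$.

Put $Z=\mD/c_0(\Omega)$ and write $\dot c$ for the class of $c\in\mD$. The commutative algebra $Z$ is generated by countably many projections that lift to $\mD$. Lifting finer and finer partitions of unity, we obtain a unital $*$-homomorphic section $\sigma\colon Z\to\mD$. It is equivariant modulo $c_0(\Omega)$. Fix a word length on $G$. By a diagonal argument there are numbers $1\leq r_n\to\infty$ such that
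\begin{equation}\label{Eq:Slow}
\lim_{n\to\infty}\ \max_{\abs{g}\leq r_n}\ \max_{x\in X_n}\big|\sigma(g\cdot z)(x)-(g\cdot\sigma(z))(x)\big|=0\qquad\text{for all }z\in Z.
\end{equation}

Let $Q_0=\ell^1(G,Z)$ be the crossed product. We write its elements as $\sum_g[g]z_g$, where $[g]z[g]^{-1}=g\cdot z$. Next we adjoin a free generator $\omega$. That is, $Q$ is the $\ell^1$-sum of the spaces $Q_0^{\otimes j}$, $j\geq1$, where $q_1\otimes\dots\otimes q_j$ is read as the word $q_1\omega q_2\cdots\omega q_j$ and words are multiplied by concatenation. Define unital linear contractions $s_n\colon Q\to\Lin(H_n)$ by
\begin{align*}
s_n([g]z)&=\max(0,1-\abs{g}/r_n)\,U_g\sigma(z)|_{H_n},\\
s_n(q_1\omega\cdots\omega q_j)&=s_n(q_1)\Phi_n\cdots\Phi_ns_n(q_j).
\end{align*}
These maps are asymptotically multiplicative, and uniformly so in the second factor.

\begin{lemma}\label{Lem:OneSided}
Let $\varepsilon_n(q)=\sup_{\norm{b}\leq1}\norm{s_n(qb)-s_n(q)s_n(b)}$. Then $\varepsilon_n\to0$ uniformly on compact subsets of $Q$.
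\end{lemma}
\begin{proof}
The $\varepsilon_n$ are seminorms with $\varepsilon_n(q)\leq2\norm{q}$ and $\varepsilon_n(qq')\leq2\varepsilon_n(q)\norm{q'}+\norm{q}\varepsilon_n(q')$. So it suffices to consider generators. Clearly $\varepsilon_n(\omega)=0$. An element of $Q_0$ affects only the first letter of $b$, so by the choice of norms we may take $b=[g]z$ with $\norm{z}\leq1$. Comparing the cut-off factors gives $\varepsilon_n([h])\leq2\abs{h}/r_n$. For $z'\in Z$ we have $z'[g]z=[g](g^{-1}\cdot z')z$. Since $\sigma$ is multiplicative, \eqref{Eq:Slow} gives $\varepsilon_n(z')\to0$.
\end{proof}

\begin{definition}
Put $s=\bigoplus s_n$ and $\overline\fA=\{q\in Q[0,1]: q(0)\in\C1\}$. Define
\begin{align*}
\fA&=\{(m,q)\in\Lin(H)\oplus\overline\fA:\ m-s(q(1))\in I\},\\
\fA'&=\{(m,q)\in\Lin(H)\oplus\overline\fA:\ m-s(q(1))\in\Komp(H)\}.
\end{align*}
\end{definition}

By Lemma~\ref{Lem:OneSided}, $\fA\subseteq\fA'$ are separable unital Banach algebras. They contain $I$ and $\Komp(H)$, respectively, as ideals. Let $\rho_n\colon\fA\to\Lin(H_n)$ be the representation $(m,q)\mapsto m|_{H_n}$.

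\begin{lemma}\label{Lem:kkType}
The inclusions $\widetilde I\to\fA$ and $\widetilde{\Komp(H)}\to\fA'$ are invertible in $\kkban$.
\end{lemma}
\begin{proof}
Each of $\fA$ and $\fA'$ is the unitisation of its ideal $\{q(0)=0\}$. This ideal maps onto the contractible algebra $\Cont_0(]0,1],Q)$ with kernel $I$ or $\Komp(H)$, and $q\mapsto(s(q(1)),q)$ is a bounded linear section.
\end{proof}

For $c\in\mD$ and $g\in G$ we have the following elements of $\fA$, where $t$ is the variable in $[0,1]$:
\[
\theta(c)=(c,t\dot c),\qquad v_g=(U_g,t[g]),\qquad w=(\Phi,t\omega).
\]
They satisfy
\begin{equation}\label{Eq:Relations}
\theta(c)\theta(c')=\theta(cc')\theta(1),\qquad v_g\theta(c)=\theta(g\cdot c)v_g,\qquad\theta(\delta_x)=e_{xx}.
\end{equation}

\subsection{Almost intertwiners}

In this subsection, $M_n$ are arbitrary Banach spaces and $\pi_n\colon\fA\to\Lin(M_n)$ are uniformly bounded homomorphisms. We consider norm-bounded sequences of operators $u\colon H_n\to M_n$ and $f\colon M_n\to H_n$. We often omit the index $n$, and all limits are taken for $n\to\infty$. Put
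\[
\av{u}=\sup\frac1{k_n}\sum_i\norm{u\xi_i},\qquad\av{f}=\sup\frac1{k_n}\sum_i\norm{\langle f(\cdot),\xi_i\rangle},
\]
where the suprema are taken over all orthonormal bases $(\xi_i)$ of $H_n$. These norms do not change under composition with unitaries of $H_n$. Under composition with an operator $S$ on $M_n$ they grow at most by the factor $\norm{S}$. If $\tau$ is the normalised trace of $\Lin(H_n)$, then
\[
\abs{\tau(fu)}\leq\min\big(\norm{f}\av{u},\ \av{f}\norm{u}\big).
\]
A projection $\Pi$ of rank $r$ satisfies $\sum_i\norm{\Pi\xi_i}\leq\sqrt{rk_n}$. So if $u$ has rank at most $r$, then
\begin{equation}\label{Eq:FiniteRank}
\av{u}\leq\norm{u}\sqrt{r/k_n},
\end{equation}
and the same holds for $f$.

We say that $u$ \emph{almost intertwines} $a\in\fA$ if $\av{\pi(a)u-u\rho_n(a)}\to0$, and that $f$ does so if $\av{f\pi(a)-\rho_n(a)f}\to0$. For $x\in X_n$ write $u_x=u\delta_x\in M_n$ and $f_x=\langle f(\cdot),\delta_x\rangle\in M_n^*$.

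\begin{lemma}\label{Lem:Diagonal}
Suppose that $u$ and $f$ almost intertwine $\theta(1)$, $\theta(\chi_1)$, $\theta(\chi_2)$ and all $v_g$. Then
\[
\tau(fu)-\frac1{k_n}\sum_{x\in X_n}f_x\big(\pi(e_{xx})u_x\big)\longrightarrow0.
\]
\end{lemma}
\begin{proof}
Define uniformly bounded functionals on $\mD$ by $\mu_x(c)=f_x(\pi(\theta(c))u_x)$. In this proof, $\approx$ denotes equality of functionals of $c$ up to an error whose norm, averaged over $x\in X_n$, tends to zero. For fixed $g$ and $j$, the hypothesis and \eqref{Eq:Relations} give
\begin{align}
\mu_{gx}(g\cdot c)&\approx f_{gx}\big(\pi(\theta(g\cdot c)v_g)u_x\big)=f_{gx}\big(\pi(v_g\theta(c))u_x\big)\approx\mu_x(c),\label{Eq:Equivariant}\\
\mu_x(c\chi_j)&\approx f_x\big(\pi(\theta(c\chi_j)\theta(1))u_x\big)=f_x\big(\pi(\theta(c)\theta(\chi_j))u_x\big)\approx\chi_j(x)\mu_x(c).\label{Eq:Local}
\end{align}
Each $\mu_x$ is a measure on the spectrum of $\mD$. Let $\abs{\mu_x}$ be its total variation. Then
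\[
\nu(W)=\frac1{k_n}\sum_{x\in X_n}\abs{\mu_x}(1_{x+W}),\qquad W\in\mP,
\]
is a positive, finitely additive measure. The map $\mu\mapsto\abs{\mu}$ does not increase distances, so \eqref{Eq:Equivariant} implies $\nu(gW)-\nu(W)\to0$.

Let $O\subseteq\T^2$ be the complement of the square $[-\frac1{10},\frac1{10}]^2$. As $2\sin(\pi/10)>\frac12$, we have $1_{x+O}\leq2\sum_j\abs{\chi_j-\chi_j(x)}$. Moreover, $\abs{\mu}(\abs{h})$ is the norm of the functional $c\mapsto\mu(ch)$. So \eqref{Eq:Local} implies $\nu(O)\to0$.

Divide the square without its origin into $W_1=\{\abs{t_1}\leq\abs{t_2}\}$ and $W_2=\{\abs{t_2}<\abs{t_1}\}$. The two matrices $\left(\begin{smallmatrix}1&\pm3\\0&1\end{smallmatrix}\right)$ map $W_1$ to disjoint subsets of $W_2\cup O$. Their transposes map $W_2$ to disjoint subsets of $W_1\cup O$. (This can be checked in the plane, since all four images lie in $]-\frac12,\frac12[^2$.) Hence
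\[
2\nu(W_1)\leq\nu(W_2)+o(1),\qquad2\nu(W_2)\leq\nu(W_1)+o(1).
\]
Adding these inequalities, we find that $\nu(\T^2\setminus\{0\})\to0$.

If $x\in X_n$ is non-zero, it lies in no other $X_m$, so the indicator function of $\T^2\setminus\{x\}$ is $1-\delta_x$ in $\mD$. The point $x=0$ contributes $O(1/k_n)$ to all averages. So the average of $\mu_x(1)-\mu_x(\delta_x)$ tends to zero. Finally, the average of $\mu_x(1)$ is $\tau(f\pi(\theta(1))u)=\tau(fu)+o(1)$.
\end{proof}

The lemma controls only the diagonal matrix units. The Fourier transform gives access to the others.

\begin{proposition}\label{Prop:Rigidity}
Suppose that $u$ and $f$ almost intertwine every element of $\fA$. Then
\[
\tau(fu)-\frac1{k_n^2}\sum_{x,x'\in X_n}f_x\big(\pi(e_{xx'})u_{x'}\big)\longrightarrow0.
\]
\end{proposition}
\begin{proof}
For a unitary $V\in\Lin(H_n)\subseteq\fA$ put $V*u=\pi(V)uV^{-1}$. These operations are multiplicative in $V$, do not change if $V$ is multiplied by a scalar, and are uniformly bounded for both $\norm{\cdot}$ and $\av{\cdot}$. Let $\E u$ be the average of $V*u$ over the multiplications by characters of $X_n$, and let $\E'u$ be its average over the translations. Then
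\[
\E u=\sum_x\pi(e_{xx})ue_{xx},\qquad\E\E'u=\frac1{k_n}\sum_{x,x'}\pi(e_{xx'})ue_{x'x}.
\]
Lemma~\ref{Lem:Diagonal} says that $\tau(fu)-\tau(f\E u)\to0$, and we have to show that $\tau(fu)-\tau(f\E\E'u)\to0$. We now write $\approx$ for equality up to an error that tends to zero in $\av{\cdot}$.

As $u$ almost intertwines $w$, we have $\Phi_n^{-1}*u\approx\pi(\Phi_n^{-1}w)u=1_{H_n}*u$. Therefore
\[
\E'u=\Phi_n*\E(\Phi_n^{-1}*u)\approx\Phi_n*\E u=\pi(w)(\E u)\Phi_n^{-1}.
\]
As $f$ almost intertwines $w$, it follows that
\begin{equation}\label{Eq:FirstAverage}
\tau(f\E'u)=\tau\big(\Phi_nf(\E u)\Phi_n^{-1}\big)+o(1)=\tau(fu)+o(1).
\end{equation}

Let $a$ be one of $\theta(1)$, $\theta(\chi_j)$, $v_g$, and put $R=\rho_n(a)$. This is a unitary, and $V\mapsto V'=RVR^{-1}$ permutes the translations up to scalars. Since $aV=V'a$ in $\fA$, we have
\[
\pi(a)(V*u)-(V'*u)R=\pi(V')\big(\pi(a)u-uR\big)V^{-1}.
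\]
Averaging over the translations shows that $\E'u$ almost intertwines $a$. So Lemma~\ref{Lem:Diagonal} applies to $f$ and $\E'u$, and it gives $\tau(f\E'u)-\tau(f\E\E'u)\to0$. Together with \eqref{Eq:FirstAverage} this proves the claim.
\end{proof}

\subsection{Consequences for cycles}

Let $Y$ be a compact Hausdorff space and let $(E,\pi,T)$ be a cycle for $\KKban(\fA,\Cont(Y))$. For $\zeta\in Y$ let $E_\zeta=E^>\otimes_{\mathrm{ev}_\zeta}\C$ be the fibre. An operator on $E$ induces an operator on $E_\zeta$ of no larger norm, and $|e^>\rangle\langle e^<|$ induces one of rank at most one. Define
\[
T_n=\frac1{k_n}\sum_{x\in X_n}\pi(e_{0x})\,T\,\pi(e_{x0}).
\]
This is an odd operator on $\pi(e_n)E$ which differs from $\pi(e_n)T\pi(e_n)$ by a compact operator.

\begin{theorem}\label{Thm:Invertible}
We have $\sup_{\zeta\in Y}\norm{T_n^2-\pi(e_n)}_{\Lin(E_\zeta)}\to0$ for $n\to\infty$.
\end{theorem}
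\begin{proof}
Choose arbitrary points $\zeta_n\in Y$, put $M_n=E_{\zeta_n}$, and choose $\xi_n\in M_n$ and $\lambda_n\in M_n^*$ of norm at most one. Define $u^0$ and $f^0$ by
\[
u^0_x=\pi(e_{x0})\xi_n,\qquad f^0_x=\lambda_n\circ\pi(e_{0x}).
\]
Both have norm at most $\norm{\pi}$, because the rows and columns of $\Lin(H_n)\subseteq\fA$ carry the Hilbert space norm. They intertwine $\pi$ and $\rho_n$ exactly.

Let $S$ be a compact operator on $E$. It can be approximated by operators whose ranks on the fibres are uniformly bounded. So \eqref{Eq:FiniteRank} shows that $\av{Su^0}\to0$ and $\av{f^0S}\to0$. Taking $S=[\pi(a),T]$, we see that $u=Tu^0$ and $f=f^0T$ almost intertwine every $a\in\fA$. Taking $S=\pi(1)(T^2-1)$, we see that
\[
\tau(fu)=\tau(f^0u^0)+o(1)=\lambda_n(\pi(e_n)\xi_n)+o(1).
\]
The double average in Proposition~\ref{Prop:Rigidity} equals $\lambda_n(T_n^2\xi_n)$. So $\lambda_n\big((T_n^2-\pi(e_n))\xi_n\big)\to0$ for all our choices.
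\end{proof}

\begin{corollary}\label{Cor:Vanishing}
If $z\in\KKban(\fA,\C)$, then $z_*[e_n]=0$ for all but finitely many $n$.
\end{corollary}
\begin{proof}
The integer $z_*[e_n]$ is the index of the odd operator $T_n$, which is invertible for large $n$.
\end{proof}

\section{Relation to Lafforgue's theory}

\subsection{Two cycles without a product}

We first construct a pair of representations of $\fA$ whose difference is not compact, but has square zero modulo compact operators. Cutting a contraction into small steps is a familiar device, {\it cf.}~\cite{Voi91}. For operators on a Banach space, $\equiv$ denotes equality modulo the norm closure of the finite rank operators.

\begin{lemma}\label{Lem:TwoRepresentations}
There are a Banach space $M$, an idempotent $P\in\Lin(M)$ and unital representations $\pi_0,\pi_1\colon\fA\to\Lin(M)$ with the following properties, where $\eta=\pi_0-\pi_1$ and $a\in\fA$:
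\begin{enumerate}
\item $P\pi_i(a)(1-P)\equiv0$ for $i=0,1$, and $\eta(a)\equiv(1-P)\eta(a)P$;
\item $\pi_1(a)$ and $(1-P)\eta(a)$ depend only on the image of $a$ in $\overline\fA$;
\item $\pi_0(e_n)$ has rank one and $\pi_1(e_n)=0$ for all $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L_n$ be the action of $Q$ on $Q\otimes H_n$ by left multiplication. Identify $H_n$ with $1\otimes H_n$. Then $P_n(b\otimes\xi)=s_n(b)\xi$ is a contractive projection onto $H_n$; call its kernel $K_n$. We have $\norm{P_nL_n(q)-s_n(q)P_n}\leq\varepsilon_n(q)$. So with respect to $H_n\oplus K_n$,
\[
L_n(q)=\begin{pmatrix}s_n(q)&\gamma_n(q)\\ *&*\end{pmatrix},\qquad\norm{\gamma_n(q)}\leq\varepsilon_n(q),
\]
and all entries have norm at most $2\norm{q}$.

Let $M_n$ be the $\ell^1$-sum of copies $H^0,\dots,H^n$ of $H_n$ and copies $K^1,\dots,K^n$ of $K_n$. For $a=(m,q)\in\fA$ define two operators on $M_n$:
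\begin{itemize}
\item $\pi_0(a)$ is $L_n(q(j/n))$ on $H^{j-1}\oplus K^j$ for $1\leq j\leq n$, and $\rho_n(a)$ on $H^n$;
\item $\pi_1(a)$ is $L_n(q(j/n))$ on $H^j\oplus K^j$ for $1\leq j\leq n$, and the scalar $q(0)$ on $H^0$.
\end{itemize}
Let $M$ be the $\ell^1$-sum of the $M_n$, and let $P$ be the projection onto the sum of all copies of the $H_n$. Then $\pi_0$ and $\pi_1$ are bounded unital representations on $M$, and 2.\ and 3.\ are clear.

On $M_n$, the operator $P\pi_i(a)(1-P)$ has finite rank, and its norm tends to zero by Lemma~\ref{Lem:OneSided}. The operator $(1-P)\eta(a)(1-P)$ vanishes. The operator $P\eta(a)P$ is block diagonal, with blocks
\[
s_n\big(q(\tfrac{j+1}n)-q(\tfrac jn)\big)\quad(0\leq j<n)\qquad\text{and}\qquad\rho_n(a)-s_n(q(1)).
\]
These have finite rank and tend to zero uniformly in $j$. This proves 1.
\end{proof}

Write $\bar a$ for the image of $a\in\fA$ in $\overline\fA$. Let $V=\overline\fA\otimes\overline\fA$ with the outer bimodule structure, and let $\overline\fA\ltimes V$ be the Banach algebra with product $(q,v)(q',v')=(qq',qv'+vq')$. Since $dq=1\otimes q-q\otimes1$ is a derivation, we have two unital homomorphisms $\fA\to\Lin(M)\oplus(\overline\fA\ltimes V)$,
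\[
\varphi_0(a)=(\pi_0(a),\bar a,d\bar a),\qquad\varphi_1(a)=(\pi_1(a),\bar a,0).
\]
Let $D$ be the closed subalgebra generated by their images. Let $\fB_0$ be the closed ideal of $D$ generated by the elements $\Delta(a)=\varphi_0(a)-\varphi_1(a)$, and put $\fB=\fB_0\oplus\C1$. This is a separable unital Banach algebra.

By Lemma~\ref{Lem:TwoRepresentations},~2., there is a bounded linear map
\[
\ell\colon V\to\Lin(M),\qquad\ell(\bar a\otimes\bar a')=(1-P)\pi_1(a)(1-P)\eta(a')P.
\]
The elements of $\fB_0$ have the form $(S,0,v)$. Put $\psi_0(S,0,v)=S$ and $\psi_1(S,0,v)=\ell(v)$.

\begin{lemma}\label{Lem:SecondCycle}
The maps $\psi_0,\psi_1\colon\fB_0\to\Lin(M)$ are homomorphisms, and $\psi_0(b)\equiv\psi_1(b)$ for all $b\in\fB_0$.
\end{lemma}
\begin{proof}
The map $\psi_0$ is clearly multiplicative. So is $\psi_1$, because it vanishes on $\fB_0^2$ and $\ell(v)\ell(v')=0$ for all $v,v'$.

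The operators $S$ with $PS(1-P)\equiv0$ form a closed algebra. Those with $S\equiv(1-P)SP$ form a closed ideal in it, and any product of two of them is $\equiv0$. By Lemma~\ref{Lem:TwoRepresentations},~1., this ideal contains $\psi_0(\fB_0)$. So $\psi_0\equiv0=\psi_1$ on $\fB_0^2$.

The identity $\Delta(a)\varphi_1(a')=\Delta(aa')-\varphi_1(a)\Delta(a')-\Delta(a)\Delta(a')$ shows that $\fB_0^2$ and the elements $b=\varphi_1(a)\Delta(a')$ span a dense subspace of $\fB_0$. For such an element we use $\eta(1)=0$ to compute
\[
\psi_1(b)=\ell(\bar a\otimes\bar a'-\bar a\bar a'\otimes1)=(1-P)\pi_1(a)(1-P)\eta(a')P\equiv\pi_1(a)\eta(a')=\psi_0(b).\qedhere
\]
\end{proof}

\begin{theorem}[Non-existence of the product]\label{Thm:NoProduct}
There are classes $x\in\KKban(\fA,\fB)$ and $y\in\KKban(\fB,\C)$ such that $y_*\circ x_*\colon\KTh_0(\fA)\to\Z$ is not induced by any element of $\KKban(\fA,\C)$.

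Consequently, there is no family of maps $\KKban(A,B)\times\KKban(B,\C)\to\KKban(A,\C)$, $(x,y)\mapsto x\cdot y$, for separable unital Banach algebras $A$ and $B$, such that
\[
\varphi^*(x\cdot y)=(\varphi^*x)\cdot y\qquad\text{and}\qquad[\psi]\cdot y=\psi^*y
\]
for all homomorphisms $\varphi\colon\C\to A$ and $\psi\colon\C\to B$.
\end{theorem}
\begin{proof}
Let $x$ be the class of the cycle \eqref{Eq:QuasiCycle} for $\varphi_0,\varphi_1\colon\fA\rightrightarrows D\vartriangleright\fB_0$, where we regard $(\fB_0,D)$ as a non-degenerate pair over $\fB$. Extend $\psi_0$ and $\psi_1$ unitally to $\fB$. By Lemma~\ref{Lem:SecondCycle}, two copies of the $\C$-pair $(M^*,M)$, with the action $\psi_0\oplus\psi_1$ and the flip, form a cycle. Let $y$ be its class.

We have $\varphi_1(e_n)=0$, and $b_n=\varphi_0(e_n)=(\pi_0(e_n),0,0)$ is an idempotent in $\fB_0$. So the compression of $x$ with $e_n$ is the pair $(\fB_0b_n,b_nD)=(\fB b_n,b_n\fB)$ in even degree. In other words, $e_n^*x=[b_n]$. Next, $\psi_0(b_n)$ has rank one and $\psi_1(b_n)=0$, so $b_n^*y=1$. Hence $y_*x_*[e_n]=1$ for all $n$, and the first claim follows from Corollary~\ref{Cor:Vanishing}.

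A product as in the second claim would satisfy $e_n^*(x\cdot y)=[b_n]\cdot y=b_n^*y=1$ for all $n$, which contradicts the same corollary.
\end{proof}

\begin{remark}\label{Rem:MoritaAction}
Morita morphisms of non-degenerate algebras act on $\KKban$ in the second variable \cite{Par09}. An extension of this action to degenerate algebras is sketched in the proof of Theorem~1.27 of \cite{Par14}. Our example shows that, for general first variable, there is no such extension compatible with $\kkban$. Indeed, $x$ is already defined over $\fB_0$, and $\psi_0$ is a Morita cycle from $\fB_0$ to $\C$ because it maps $\fB_0^2$ to compact operators. Their product in $\kkban$ has the value $1$ on every $e_n$. The facts that we quote from \cite{Par14} depend on this action only through the Morita invariance of $\KTh$-theory, which is Lemma~\ref{Lem:KAdmissible}.
\end{remark}

\subsection{Kernel and cokernel of the natural transformation}

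\begin{theorem}\label{Thm:Comparison}
\begin{enumerate}
\item The cokernel of $\KKban(\fA,\C)\to\kkban(\fA,\C)$ maps onto $\prod_\N\Z\big/\bigoplus_\N\Z$.
\item The group $\KKban(\fA',\Cont(S^1))$ is uncountable, whereas $\kkban(\fA',\Cont(S^1))\cong\Z^2$.
\end{enumerate}
In particular, the transformation $\KKban\to\kkban$ is neither surjective nor injective on separable unital Banach algebras.
\end{theorem}
\begin{proof}
1. For any multiplicities $m_n\geq0$, the algebra $I$ acts on the Hilbert space $\bigoplus_nH_n^{\oplus m_n}$ by compact operators. This gives a class in $\kkban(I,\C)$ with value $m_n$ on $e_n$. Taking differences and using Lemma~\ref{Lem:kkType}, we see that evaluation on the $e_n$ maps $\kkban(\fA,\C)$ onto $\prod\Z$. By Corollary~\ref{Cor:Vanishing}, it maps the image of $\KKban(\fA,\C)$ into $\bigoplus\Z$.

2. By Lemma~\ref{Lem:kkType}, $\fA'\cong\C\oplus\C$ in $\kkban$. So $\kkban(\fA',\Cont(S^1))\cong\KTh_0(\Cont(S^1))^2\cong\Z^2$.

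To distinguish classes in $\KKban$ we define a secondary invariant. Let $Y$ be compact and let $(E,\pi,T)$ be a cycle for $\KKban(\fA',\Cont(Y))$. Let $c_n\in\Komp(H)$ be the matrix unit with $c_n^*c_n=e_n$ and $c_nc_n^*=e_{n+1}$. On the even part of $E$ consider
\[
S_n=1-\pi(e_n)+\pi(c_n^*)\,T_{n+1}\,\pi(c_n)\,T_n.
\]
Then $S_n-1$ is compact. Apply Theorem~\ref{Thm:Invertible} to the restriction of the cycle to $\fA$. It shows that, for large $n$, the operator $S_n$ is invertible on every fibre, with inverses bounded by a constant $C$ independent of the fibre.

Choose $R=\sum_{i=1}^r|\xi_i\rangle\langle\lambda_i|$ with $\norm{S_n-1-R}<1/C$. Then $1+R$ is invertible on every fibre. Its fibrewise determinant
\[
\zeta\mapsto\det\big(\delta_{ij}+\langle\lambda_i,\xi_j\rangle(\zeta)\big)_{i,j}
\]
is a continuous map $Y\to\C^\times$. The permitted $R$ form a convex set, so the homotopy class of this map does not depend on $R$. For $Y=S^1$ let $d_n$ be its winding number. The same construction for $Y=S^1\times[0,1]$ shows that homotopic cycles have the same $d_n$ for large $n$. We thus obtain a map
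\[
(d_n)_n\colon\ \KKban(\fA',\Cont(S^1))\longrightarrow\textstyle\prod_\N\Z\big/\bigoplus_\N\Z.
\]

For $(m_n)\in\{0,1\}^\N$ and $\zeta\in S^1$ put $U(\zeta)=\bigoplus_n\zeta^{m_n}1_{H_n}$. Let $\fA'$ act on two copies of the Hilbert module $\Cont(S^1,H)$ through its first coordinate, and let $T=\left(\begin{smallmatrix}0&U^{-1}\\U&0\end{smallmatrix}\right)$. This is a cycle, because every element of $\fA'$ acts on $H$ as the sum of a block diagonal and a compact operator. Here $S_n=1+(\zeta^{m_n-m_{n+1}}-1)e_n$, so $d_n=m_n-m_{n+1}$. These sequences represent uncountably many classes modulo $\bigoplus\Z$.
\end{proof}

\begin{question}
Corollary~\ref{Cor:Generation} gives no bound for the number of factors, and it uses cycles over degenerate algebras. Theorem~\ref{Thm:NoProduct} shows that two factors can be necessary. Do two factors always suffice?
\end{question}

\end{document}
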